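# Minor laminations and the Lavaurs algorithm for every noncrossing partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every noncrossing partition of $\{0,\dots,d-1\}$ we attach a minor lamination. These partitions encode the polynomial families $\lambda S$ in which $S(0)=0$ and $S$ has one nonzero critical value. We prove that each minor lamination is a q-lamination in which periodic leaves are dense. We construct the periodic leaves both by a Lavaurs algorithm and by an explicit formula. The one-block partition gives back the unicritical minor lamination.

## 1. Introduction

Thurston [T] introduced the quadratic minor lamination, and Lavaurs [L] gave an algorithm for its periodic leaves. To my knowledge, the whole theory (q-lamination property, density of periodic leaves, algorithm) has been extended to two settings:

* unicritical laminations of degree $d$, by Bhattacharya, Blokh and Schleicher [BBS], who construct the lamination $\mathrm{UML}_d$;
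* symmetric cubic laminations, corresponding to $z^3+\lambda z$, by Blokh, Oversteegen, Selinger, Timorin and Vejandla [S1, S2].

Related work treats cubic laminations with a fixed critical leaf [BOPT1], models of higher-dimensional spaces [BOPT2, BOTW], and canonical laminations of critical portraits [BOT]. Lyubich, Mazor and Mukherjee [LMM] construct parameter laminations indexed by plane trees for a different class of maps, antiholomorphic Schwarz reflections.

We extend the theory to a class whose size grows exponentially with the degree. Let $S$ be a polynomial of degree $d$ with $S(0)=0$ and exactly one nonzero critical value $w$. The ray $\{tw:t\ge1\}$ has $d$ lifts. Number them cyclically, starting next to the complementary component containing $0$, and group together lifts with a common endpoint. This gives a noncrossing partition. By the classification of Shabat polynomials by plane trees [LZ], every noncrossing partition other than the discrete one occurs.

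| Family | Partition |
|---|---|
| $\lambda((1+z)^d-1)$, unicritical | one block |
| $z^d+\lambda z$, modulo symmetry | $\{0,d-1\}$ and singletons |
| multiples of an odd Chebyshev polynomial, modulo symmetry | $\{0,d-1\},\{1,d-2\},\dots$ |
| $\lambda z^{d-1}(1+z)$ | $\{0,1\}$ and singletons |

In general there is no symmetry, there are many critical points of different orders, and $0$ may be superattracting.

As in [BBS], the results are combinatorial. Polynomials only motivate the definitions, and I make no claim about the topology of their connectedness loci. The proofs of the two main theorems are self-contained.

The shortest-leaf arguments follow Thurston. Sorting periodic leaves into types is an idea of [S2]. I recall the quadratic case of formula (1) below from work of Bandt and Keller [BK].

## 2. Definitions and results

Fix $d\ge2$. Let $\mathbb T=\mathbb R/\mathbb Z$ and $\sigma(x)=dx$. Fix a noncrossing partition $\pi$ of $\{0,\dots,d-1\}$: there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another. A block is *critical* if it has at least two elements, and we assume one exists. Let $j^+$ be the cyclic successor of $j$ in its block.

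An *arc* is an interval $(p,q)$ with $0<q-p\le1$. Subsets of $\mathbb R$ are considered up to integer translation unless a translate has been specified. Two arcs *cross* if they have translates $(p,q),(p',q')$ with $p<p'<q<q'$, in either order. Noncrossing arcs are nested or disjoint. For compact $Y$ put $\operatorname{span}Y=(\min Y,\max Y)$.

**Pullbacks.** A *parameter* is a number $u$, and we always write $v=du$. Let $Y$ be compact, of diameter at most $1$, and disjoint from $v+\mathbb Z$. It has $d$ *pullbacks*, indexed by $0\le j<d$.

* If no translate of $\operatorname{span}Y$ contains $v$, they are the *short* pullbacks $(Y+j)/d$.
* Otherwise, translate $Y$ so that $v\in\operatorname{span}Y$. The pullbacks are $g_j(Y)$, where
$$g_j(x)=\frac{x+j}{d}\quad(x>v),\qquad g_j(x)=\frac{x+j^+}{d}\quad(x<v).$$

The pullbacks of an arc are the nonempty spans of the pullbacks of its pair of endpoints. Thus, if $p<v<q$, each block $B$ contributes the following pullbacks of $(p,q)$:
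$$\Big(\frac{p+\min B}d,\frac{q+\max B}d\Big)\ \text{(outer)},\qquad \Big(\frac{q+j}d,\frac{p+j^+}d\Big),\ j\in B,\ j<j^+\ \text{(inner)}.$$
One should think of an arc as a leaf together with its side away from the fixed point $0$ of $\lambda S$. An *orbit* of an arc $I_0$ is a sequence $I_0,I_1,\dots$ in which each arc is a pullback of the next.

**Definition.** An interval $M=(s,t)$ is a *minor* if $m=(a,b)=(ds,dt)$ is an arc and, for some $u\in M$, it has an orbit $m=m_0,m_1,\dots$ of pairwise noncrossing arcs, none of which has an endpoint in $m$.

The same orbit then works for every $u\in M$. This is the analogue of Thurston's criterion for minors; compare [BBS, Lemma 3.1]. Let $\mathcal M_\pi$ consist of the points of $\mathbb T$ and the chords of the unit disk joining the endpoints of minors.

A *q-lamination* consists of the points of $\mathbb T$ and the edges of the convex hulls of the classes of a closed equivalence relation whose classes are finite and have pairwise disjoint hulls.

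**Periodic parameters.** Say that $u$ has *period* $n$ if $v$ has exact period $n$ under $\sigma$. Then
$$d^nu=u+j/d+N\qquad(0\le j<d,\ N\in\mathbb Z).$$
The *block of $u$* is the block $B$ containing $j$. A minor is *periodic* if it has a periodic endpoint.

Suppose $e=|B|\ge2$. The set $u+B/d$ contains $\sigma^{n-1}v$. Pull it back $n-1$ times along the orbit of $v$ to get a set $\{y_1<\dots<y_e\}\ni v$. Define
$$\Pi(u)=\{u_1<\dots<u_e\},\qquad u_i=u+\frac{d^{\,n-1}}{d^n-1}\,(y_i-v).\tag{1}$$

**Theorem A.** *For every $\pi$ the following hold.*

1. *$\mathcal M_\pi$ is a q-lamination. Each gap meets $\mathbb T$ in a finite set or a Cantor set.*
2. *Periodic minors are dense among minors. A periodic minor shares no endpoint with any other minor.*
3. *The sets $\Pi(u)$ partition the parameters of period $n$ with a given critical block. The periodic minors are exactly the intervals $(u_1,u_e)$ given by (1).*

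Formula (1) finds a minor of period $n$ in $O(ne)$ arithmetic operations, without constructing any minor of smaller period.

The *label* of a periodic parameter with critical block consists of $B$ and the truth value of $\sigma^{n-1}y_1\equiv u+(\min B)/d \pmod 1$.

Call $\pi$ *$k$-regular* if $0$ and $d-1$ lie in one block, and exactly $k-1$ outermost blocks lie between any two consecutive elements of a block. The first three rows of the table are regular, with $k=1,\ d-1,\ 2$ respectively. For such $\pi$, the *arithmetic label* is $(B,\,N\bmod k)$. It requires no pullbacks.

**Theorem B.** *Use labels for arbitrary $\pi$, or arithmetic labels for $k$-regular $\pi$. The label is constant on each $\Pi(u)$, and the following hold.*

1. *If minors $M'\subsetneq M$ have the same period and label, some minor $M''$ of smaller period satisfies $M'\subsetneq M''\subsetneq M$.*
2. *Suppose the minors of period less than $n$ have been drawn. Sort the parameters of period $n$ with critical block by label and by complementary region of the drawn chords. List each resulting set increasingly in $[0,1)$, cut it into consecutive groups of $|B|$ points, and join the first and last point of each group. This produces exactly the minors of period $n$.*

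Section 8 recovers $\mathrm{UML}_d$ and shows that Theorem B(1) fails without labels.

## 3. Basic properties of pullbacks

Fix $u$. We constantly use the following length rule.

**(L)** If $I$ is a pullback of $I'$ and $v\notin I'$, then $|I'|=d|I|$.

A *piece* is a nonempty closed set $Y\subset\mathbb R$ that is either invariant under integer translations (*central*) or of diameter less than $1$ (*bounded*). Its *inner edges* are the bounded components of $\mathbb R\setminus Y$. A bounded piece with at least two points also has an *outer edge*, its span.

We direct inner edges from left to right and the outer edge from right to left. Every edge then runs from a point to its cyclic successor. A two-point piece has two edges, which coincide as arcs. An arc is *inscribed* in $Y$ if a translate has both endpoints in $Y$. The *critical polygons* are the pieces $u+B/d$ for critical blocks $B$.

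**Lemma 1.** *Pullbacks of noncrossing (possibly equal) arcs do not cross. No pullback of an arc crosses an edge of a critical polygon.*

*Proof.* Let $I\subset J$ or $I\cap J=\emptyset$. If $v\notin I$, a pullback of $I$ contains no endpoint of a pullback of $J$, so they do not cross.

The remaining case is $v\in I\subset J$. Pullbacks belonging to different blocks do not cross because $\pi$ is noncrossing. Within one block, the outer pullback of $J$ contains that of $I$. The latter contains the pairwise disjoint inner pullbacks of $I$, and these contain the corresponding inner pullbacks of $J$.

Finally, the points $u+i/d$ in any pullback correspond to a union of blocks. So a pullback contains both endpoints of a critical edge or neither. ∎

**Lemma 2.** *If a piece $Y$ meets an arc $(p,q)$ and no edge of $Y$ crosses it, then $p,q\in Y$ or $Y\subset[p,q]$.*

*Proof.* Say $p\notin Y$. An inner edge containing $p$ would cross $(p,q)$. So $Y$ is bounded and $p<\min Y<q$. As the span does not cross $(p,q)$, we get $\max Y\le q$. ∎

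**Faces.** Cut $\mathbb T$ into the arcs $A_j=(u+j/d,\,u+(j+1)/d)$, and glue the right end of $A_{j^+-1}$ to the left end of $A_j$. The resulting circles are the *faces*. Since $\pi$ is noncrossing, two arcs lie in the same face exactly when no critical polygon separates them, and each face inherits its cyclic order from $\mathbb T$.

The *root face* contains $A_{d-1}$ and consists of the arcs outside the spans of all critical polygons. Every other face lies in an inner edge of a critical polygon.

The map $\sigma$ is a covering from each face onto $\mathbb T$, and the $g_j$ are its local inverses at the gluing points. Thus the pullbacks of a bounded piece are obtained by lifting its closed span to the faces.

For a central piece $Y\not\ni v$, define its pullbacks to be the intersections of $\sigma^{-1}Y$ with the faces. The one in the root face is regarded as central. Any other is regarded as bounded, inside the critical edge containing its face. The covering description gives three facts.

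* **(P1)** The pullbacks of a piece $Y$ partition $\sigma^{-1}Y$. If $Y$ is bounded, $\sigma$ maps each of them bijectively onto $Y$, preserving cyclic order.
* **(P2)** The edges of the pullbacks of $Y$ are the pullbacks of its edges. Pullbacks of arcs inscribed in $Y$ are inscribed in pullbacks of $Y$.
* **(P3)** Let $\varphi:\mathbb R\to\mathbb R$ be continuous and nondecreasing, congruent to $\sigma$ modulo $1$ on the root face, and constant on spans of critical polygons. If a pullback $I$ of $I'$ has its endpoints in the root face, then $I'=\varphi(I)$.

**Chains.** A *chain of depth $n$* is a sequence $P_0,\dots,P_{n-1}$ ending in a critical polygon, in which each set is a pullback of the next. In particular $v\notin P_i$ for $i\ge1$. We call $P_0$ a *precritical polygon of depth $n$*.

The members of a chain are pairwise disjoint, since a common point of $P_i$ and $P_{i'}$ with $i<i'$ would put $v$ in $P_{i+n-i'}$. If $v$ is not periodic, all precritical polygons are pairwise disjoint. By Lemma 1 and induction, edges of precritical polygons cross neither each other nor any arc that has an orbit.

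## 4. The classes of a minor

In this section fix a minor $M$ with $|m|<1$, a parameter $u\in M$, and an orbit $(m_n)$ as in the definition.

Call an arc $E_0$ *admissible* if there is a sequence $E_0,\dots,E_l=m$, each arc a pullback of the next, such that no $E_i$ with $i\ge1$ has an endpoint in $m$. Continuing such sequences by the orbit of $m$ and applying Lemma 1, we see that admissible arcs do not cross.

The piece of level $0$ is $\mathbb R\setminus(m+\mathbb Z)$. The pieces of level $\nu+1$ are the nonempty sets $\widetilde Y\setminus m$, where $\widetilde Y$ is a pullback of a piece of level $\nu$ and all translates of $m$ are removed. By induction:

* The pieces of level $\nu$ partition $\{x:x,\dots,\sigma^\nu x\notin m\}$ and refine those of the previous level. Exactly one is central.
* All edges of these pieces and of their pullbacks are admissible. Indeed, by Lemma 2, removing $m$ creates no new edge other than $m$.

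A *class* is a nested intersection of pieces, one from each level. There is one central class $Z$, and the others are bounded. Every class has the form $\widetilde Y\setminus m$, where $\widetilde Y$ is a pullback of a class. In particular, $\sigma$ maps classes into classes and $Z$ into itself.

Edges of classes and of their pullbacks are limits of admissible arcs, so they do not cross. By Lemma 2, arcs inscribed in different classes do not cross.

**Lemma 3.** *Let $Y$ be a class with at least three points that never maps into $Z$. Then $Y$ is finite. It eventually maps into a finite periodic class on which the return map is a transitive rotation.*

*Proof.* Let $Y_n$ be the class containing $\sigma^nY$. By (P1), $\sigma$ is injective on each $Y_n$.

Follow a triple of points of $Y$. Each edge of an image triple either contains $v$, and hence $m$, or is $d$ times longer than its predecessor. So the edge lengths are bounded below. If the $Y_n$ were all distinct, two image triples would be disjoint and so close that their edges cross. Hence some $X=Y_n$ is periodic, say of period $p$.

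The map $f=\sigma^p:X\to X$ is a continuous injection of a compact set. So there is $\varepsilon>0$ such that $\operatorname{dist}(fx,fy)<\varepsilon$ implies $\operatorname{dist}(x,y)=d^{-p}\operatorname{dist}(fx,fy)$. In any finite subset of $X$ with more than $1/\varepsilon$ points, some two would therefore be within $\varepsilon d^{-pi}$, for every $i$. Thus $X$ and $Y$ are finite, $f$ is a rotation, and $\sigma$ permutes the edges of the classes in the cycle of $X$.

Suppose these edges form $c\ge2$ cycles. Choose a shortest edge in each. By (L) they all contain $v$, so we can number them $h_1\subsetneq\dots\subsetneq h_c$.

For $i<c$, the class with edge $h_i$ meets $h_c$. It lies in $\overline{h_c}$, either by Lemma 2 or because $h_c$ is its own outer edge. It has an edge in the cycle of $h_c$. By minimality, the only such edge is $h_c$ itself, which is thus its outer edge.

So the return map fixes an edge and is the identity. This gives $c\ge3$. But then $h_1\subsetneq h_2$ are inner edges of the same class, which is impossible. ∎

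**Lemma 4.** *We have $Z=\varphi^{-1}(Z)$. Modulo $1$, the set $Z$ is finite or a Cantor set, and its edge $h$ containing $v$ is periodic under $\varphi$. Every arc inscribed in $Z$ that has a noncrossing orbit is an edge of $Z$.*

*Proof.* The set $Z$ has empty interior because its orbits avoid $m$. Put $\widetilde Z=\varphi^{-1}(Z)$. Then $Z=\widetilde Z\setminus m$, and $\varphi:\widetilde Z\to Z$ is an increasing bijection. Each edge of $\widetilde Z$ maps onto an edge of $Z$, which is $d$ times longer unless it is $h$.

Suppose $\widetilde Z\ne Z$. Then $h=m$ by Lemma 2. All other edges of $Z$ are edges of $\widetilde Z$, so they eventually map onto $m$. The arc $m_1=\varphi(m)$ contains a point of $Z$, so it properly contains an edge. Hence $m_p\supsetneq m$ for some $p\ge1$.

It follows that $m\subsetneq m_p\subsetneq m_{2p}\subsetneq\cdots$, with all lengths at most $1$. So an endpoint of $m$ has a $\sigma^p$-orbit converging strictly monotonically. This is impossible because $\sigma$ expands. Thus $\widetilde Z=Z$.

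Now every edge eventually maps onto $h$. So $h$ has some period $p$ modulo $1$, and every edge falls into its cycle. If no two edges are adjacent, $Z/\mathbb Z$ is a Cantor set. Otherwise two periodic edges are adjacent, so every periodic edge is immediately followed by another. In that case $Z/\mathbb Z$ has $p$ points, and $\varphi$ shifts the discrete set $Z$, transitively modulo $1$.

Let $I$ be inscribed and have a noncrossing orbit. It contains at most $p$ edges, because their images in $\varphi^n(I)$ are distinct modulo $1$ and eventually periodic. If $I$ is not an edge, we are therefore in the discrete case. Modulo translations, some iterate of $\varphi$ shifts $Z$ by one position. That image of $I$ crosses $I$, a contradiction. ∎

By (P2) and induction on the level, each $m_n$ is inscribed in a class $X_n$. Write $X_n=\widetilde X_n\setminus m$, where $\widetilde X_n$ is a pullback of $X_{n+1}$, and put $H=\widetilde X_0$.

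**Proposition 5.**

1. *The arc $m$ is an edge of $H$.*
2. *If $\sigma^n$ fixes $a$ or $b$, it fixes both, and $m_n=m$.*
3. *If $M$ is not periodic, then $H$ is bounded, is finite or a Cantor set, and has no periodic points. Moreover, every edge of $H/d$ is a minor.*

*Proof.* (1) For large $n$, the class $X_n$ is $Z$, or has two points, or is a periodic class as in Lemma 3. In each case $m_n$ is an edge of $X_n$. For $Z$ this is Lemma 4. In the last case a diagonal would cross one of its images. Pulling back with (P2), every $m_n$ is an edge of $\widetilde X_n$ and of $X_n$.

(2) Here $X_n=X_0$. If this class is $Z$, the edges $m$ and $m_n=\varphi^n(m)$ have the same left endpoint or the same right endpoint, so they coincide. Otherwise $\sigma^n$ is a rotation of the finite set $X_0$ with a fixed point, so it is the identity.

(3) By Lemmas 3 and 4, $X_0$ is neither $Z$ nor periodic. So $H$ is bounded and disjoint from $X_n$ for $n\ge1$. In particular it has no periodic points.

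For $n\ge1$ we have $a,b\notin X_n$, so $\widetilde X_n=X_n$ by Lemma 2. Thus $H$ is an iterated pullback of every such $X_n$. By Lemmas 3 and 4 it is finite or a Cantor set.

We claim that every bounded $X_n$ with $n\ge1$ has a longer span than $H$. If its span contains $v$, it contains $a$, and hence all of $H$ by Lemma 2. Otherwise its span is $d$ times longer than that of $\widetilde X_{n-1}$, and induction applies.

By the claim and Lemma 2, no $X_n$ with $n\ge1$ meets $\operatorname{span}H$. Each edge of $H$ has a noncrossing orbit continuing through edges of the $X_n$. This orbit is valid for every critical value in $\operatorname{span}H$. So each edge of $H/d$ is a minor. ∎

**Remark.** Statement (2) also holds when $|m|=1$. In that case $m_n=m$ for all $n$, and $a\equiv b$ is fixed. Only an outer pullback can have length $1$, so each endpoint of $m_0$ is the pullback of the corresponding endpoint of $m_1$.

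## 5. Periodic minors

Each vertex of a chain is obtained from $v$ by composing maps $x\mapsto(x+\text{integer})/d$. We vary $u$ while keeping these maps. The vertices of $P_i$ then move $d^{i-n}$ times as fast as $v$. The sets remain a chain until $v$ hits some $P_i$ with $i\ge1$.

We can also replace $v$ by an arc $(p,q)\ni v$. The directed critical edge from $u+j/d$ to $u+j^+/d$ becomes the pullback with endpoints $(q+j)/d$ and $(p+j^+)/d$. Since pullback preserves cyclic order, we obtain:

**(D)** Under this replacement, the tail of any edge in a chain descends from $q$, and its head descends from $p$.

Call a chain *tight* if $P_0=\{y_1<\dots<y_e\}$ satisfies $y_1\le v\le y_e$ and no $P_i$ with $i\ge1$ meets $[y_1,y_e]$. For a tight chain define $u_i$ by (1), and put $v_i=du_i$. As $u$ varies,
$$y_i(u)=v_i+d^{-n}(v-v_i).\tag{2}$$

**Lemma 6 (inflation).** *A tight chain of depth $n$ remains tight for all $u\in[u_1,u_e]$. Every $u_i$ has period $n$, and $(u_1,u_e)$ is a minor.*

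*Proof.* While the sets form a chain they are disjoint, so no vertex of a $P_i$ with $i\ge1$ can enter $[y_1,y_e]$. For $u\in(u_1,u_e)$, formula (2) gives $y_1<v<y_e$. So there is no first moment in this interval at which $v$ hits such a $P_i$.

Suppose a vertex of $P_i$, $i\ge1$, equals $v_1$ at $u=u_1$. For slightly larger $u$ it equals $v_1+d^{i-n}(v-v_1)$. This lies in $(y_1,v)$, a contradiction. The same argument applies at $u_e$. So the chain is tight throughout. At $u=u_i$ we have $v\in P_0$, so $v$ has exact period $n$.

Now fix $u\in(u_1,u_e)$. Let $E_0$ be the outer edge of $P_0$, and let $E_i$ be the corresponding edge of $P_i$. Replace $v$ by
$$J_\tau=\big(v+\tau(v_1-v),\ v+\tau(v_e-v)\big),\qquad 0<\tau\le1.$$
The same affine maps give intervals $E_i(\tau)$, with $E_n(\tau)=J_\tau$. By (D),
$$E_0(\tau)=J_{1-d^{-n}(1-\tau)}.$$
So $E_0(\tau)\supset\overline{J_\tau}$ for $\tau<1$, and $E_0(1)=J_1$.

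Let $(0,\tau^*)\subset(0,1)$ be the maximal initial interval on which $|J_\tau|<1$ and no $E_i(\tau)$ with $0<i<n$ has an endpoint in $\overline{J_\tau}$. It is nonempty. On it, each $E_i(\tau)$ is a pullback of the next, and none crosses $J_\tau$. By Lemma 1 they are pairwise noncrossing.

Also $E_i(\tau)\ne E_0(\tau)$ for $0<i<n$, since otherwise $E_{n-i}(\tau)$ and $J_\tau$ would have the same endpoints. So each translate of $E_i(\tau)$ lies in $E_0(\tau)$, contains it, or misses it. These conditions are closed and mutually exclusive, so the same one holds for all $\tau\in[0,\tau^*)$. Tightness excludes the first. Hence no $E_i(\tau)$ with $0<i<n$ has an endpoint in $E_0(\tau)$. By (L), $|E_i(\tau)|\ge|E_0(\tau)|$.

These last two statements pass to the limit $\tau^*$. If $\tau^*<1$, then $\overline{J_{\tau^*}}\subset E_0(\tau^*)$ and $|E_0(\tau^*)|\le1$, which contradicts maximality. So $\tau^*=1$. Repeating $E_0(1),\dots,E_{n-1}(1)$ periodically gives the required orbit of $(v_1,v_e)$. ∎

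**Lemma 7 (deflation).** *Let $M$ be a minor and $u\in M$. Let $E_0,\dots,E_l=m$ be a sequence as in the definition of admissibility, with $l\ge1$ and $|E_0|>|m|/d$. Shrink $m$ linearly to $v$, keeping the affine maps. Then the $E_i$ move to edges $E_i'$ of a chain $P_0,\dots,P_{l-1}$. Once the motion has started, no moving endpoint equals $a$ or $b$.*

*Proof.* An arc shorter than $m$ with no endpoint in $m$ misses $v$. So if $E_{l-1}$ came from a singleton block, (L) would give $|E_0|\le|m|/d$. Hence its block is critical.

For $0<i<l$, an endpoint of $E_i$ starts outside $m$. It moves right by less than $v-a$ or left by less than $b-v$, so it never reaches $v$. Thus the pullback relations persist, and (P2) supplies the chain.

Finally, the moving endpoints eventually map into $m$, whereas $a$ and $b$ never do. ∎

**Proof of Theorem A(3).** Let $u$ have period $n$ and a critical block. Pulling back along the orbit of $v$ defines a chain with $v\in P_0$. Indeed, $v\in P_i$ with $i\ge1$ would force $\sigma^{n-i}v=v$.

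For $i\ge1$, the span of $P_i$ either contains $v$, and hence $P_0$ by Lemma 2, or is $d$ times longer than the span of $P_{i-1}$. So it is longer than the span of $P_0$. By Lemma 2 the chain is tight. Lemma 6 shows that $(u_1,u_e)$ is a minor, that every $u_i$ has the same period and block as $u$, and that $\Pi(u_i)=\Pi(u)$.

Conversely, let a minor $(s,t)$ have an endpoint of period $n$. By Proposition 5(2) and the remark after it, both endpoints have period $n$ and $m_n=m$. Choose $u\in(s,t)$ so that $[s,u]$ contains no parameter of smaller period. Deflating $m_0,\dots,m_n$ gives a chain with
$$E_0'=\big(a+d^{-n}(v-a),\ b+d^{-n}(v-b)\big).$$
By (D), this is the outer edge of $P_0$. The chain persists as $u$ decreases to $s$, where $y_1=v$. So it is the chain defining $\Pi(s)$, and (2) gives $(u_1,u_e)=(s,t)$. ∎

In particular, a periodic minor shares no endpoint with another minor. For a periodic minor $M$, write $\Pi_M$ for its set (1) and $P_M(u)$ for the polygon (2).

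**Lemma 8.** *Let $M$ be a periodic minor and $M'$ any minor.*

1. *If $M'$ meets $\Pi_M$, then $\Pi_M\subset\overline{M'}$. In particular, $M$ and $M'$ do not cross.*
2. *If $M'\subsetneq M$ and $u\in M'$, then $\overline{m'}$ lies in an inner edge of $P_M(u)$.*

*Proof.* Write $M'=(s',t')$ and $m'=(a',b')$, and let $u\in M\cap M'$. The vertices of $P_M(u)$ eventually map into $m'$, so they differ from $a'$ and $b'$. Its edges do not cross $m'$. By Lemma 2, $P_M(u)$ lies in $m'$ or misses $\overline{m'}$.

(1) Suppose $u_l<s'<u_i<t'$; the other case is symmetric. For $u$ slightly greater than $s'$, formula (2) gives $y_l<a'<y_i<b'$. This contradicts the dichotomy.

(2) We have $u_1<s'$. So $y_1(u)<a'$ for $u$ near $s'$, and hence throughout $M'$ by continuity. Likewise $y_e(u)>b'$. ∎

We also need a way to find tight chains.

**(T)** Suppose $v$ is not periodic and $v\in\operatorname{span}P_0$. If $P_i$ has the shortest span in the chain, then $\operatorname{span}P_i\subset\operatorname{span}P_0$, and the chain starting at $P_i$ is tight.

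Indeed, $v\in\operatorname{span}P_i$ by (L). A later polygon meeting the closure of this span would have a shorter span, by Lemma 2.

## 6. Density and the q-lamination property

**Proposition 9.** *Let $M$ be a nonperiodic minor. If $m$ is an inner edge of $H$, then $M$ is a limit of periodic minors contained in $M$. If $m$ is the outer edge of $H$, then $M$ is a limit of periodic minors containing $M$. If $|H|=2$, both conclusions hold.*

*Proof.* Choose $u\in M$ with $v$ not periodic. As in Lemma 8, every precritical polygon lies in $m$ or misses $\overline m$.

The set $H$ is a decreasing intersection of pullbacks of finite-level pieces. Their edges give admissible arcs $E_0\to m$ with $l\ge1$. We have $E_0\subset m$ in the inner case and $E_0\supset m$ in the outer case. Since $M$ is not periodic, $E_i\ne m$ for all $i<l$. In particular $l\to\infty$. Deflation gives chains $P_0,\dots,P_{l-1}$ with $E_0'\to m$.

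No $P_i$ with $i\ge1$ lies in $m$. Otherwise the last assertion of Lemma 7 would give $E_i\subset m$, and hence $E_i=m$.

In the inner case, an endpoint of $E_0$ lies in $m$ and stays there. So $P_0\subset m$ and $\operatorname{span}P_0\to m$. The polygon $Q$ selected by (T) lies in $m$, so $Q=P_0$.

In the outer case, an endpoint of $E_0$ stays outside $\overline m$. So $P_0$ misses $\overline m$, and $E_0'\supset\overline m$. By Lemma 2, any one of these edges $E_0'$ contains all sufficiently late polygons $P_0$ of our sequence. Hence again $\operatorname{span}P_0\to m$. The polygon $Q$ selected by (T) does not lie in $m$, so
$$\overline m\subset\operatorname{span}Q\subset\operatorname{span}P_0 .$$

In both cases $\operatorname{span}Q$ tends to $m$ without equalling it, so the depth of $Q$ tends to infinity. By (1), the periodic minors $L\ni u$ given by Lemma 6 tend to $M$. By Lemma 8(1), $L$ and $M$ are nested. In the outer case $dL\supset\operatorname{span}Q\supset m$. In the inner case, $L\supsetneq M$ would contradict Lemma 8(2). ∎

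**Proof of Theorem A(1) and A(2).** Density follows from Propositions 5(1) and 9. Crossing is an open condition, so Lemma 8(1) now shows that no two minors cross.

*The family is closed.* Suppose minors converge to a nondegenerate interval $M$, and fix $u\in M$. By (L), the orbit of any minor satisfies $|m_n|\ge|m_0|$. So a diagonal subsequence of the orbits converges to a sequence of arcs. These are noncrossing and have no endpoints in $m$. In particular $v$ is not an endpoint, so the pullback relations pass to the limit. Thus $M$ is a minor.

*Minors with a common endpoint.* Suppose $M$ shares an endpoint with another minor. Then $M$ is not periodic. If $|H|=2$, the other minor would cross the periodic minors approaching $M$ from one of its two sides. So $G=H/d$ has at least three points.

By Proposition 5(3), all edges of $G$ are minors, and $G$ contains no periodic parameter. By Lemma 2, a periodic minor contains all of $G$ or none of it. Together with density, this has two consequences:

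* no diagonal of $G$ is a minor;
* periodic minors approach each inner edge of $G$ from inside, and its outer edge from outside.

A minor with just one endpoint in $G$ would cross these approximating minors. So every minor with an endpoint in $G$ is an edge of $G$. Two edges of $G$ share an endpoint, so $G$ is not a Cantor set. Hence it is finite.

*The equivalence relation.* By the preceding paragraph, the relation generated by the minors has finite classes with disjoint convex hulls, and the edges of these hulls are exactly the minors. To see that it is closed, let $x_i\sim x_i'$ converge to $x\ne x'$. We may assume that their classes are distinct and that the hulls converge. The limit has empty interior because the hulls are disjoint. So it is the chord $xx'$, which is then a limit of minors, and hence a minor. Thus $\mathcal M_\pi$ is a q-lamination.

*Gaps.* If a gap has an isolated vertex, two minors meet there. The gap is then the hull of one of the finite sets $G$ above.

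It remains to show that a gap contains no open interval $I\subset\mathbb T$. Such an interval contains no endpoint of a minor. It contains infinitely many periodic parameters with critical block, namely points $(N+j/d)/(d^n-1)$. Each is an intermediate point of some $\Pi_M$. By Lemma 8(1), this $M$ is the smallest minor containing $I$. So all these parameters lie in one finite set, a contradiction. ∎

## 7. The Lavaurs algorithm

Assume that $v$ is not periodic. Call a directed edge of a precritical polygon *marked* if it maps along the chain to the outer edge of the critical polygon. Each precritical polygon has exactly one marked edge. The label records $B$ and whether the outer edge of $P_M(u)$ is marked. By Lemma 6 it is constant on $\Pi_M$.

A set lies *behind* an edge if it lies in the positively oriented arc of $\mathbb T$ from the tail to the head.

**Lemma 10.** *Let $P\ne P'$ be precritical polygons of the same depth $n$ and block. If $P'$ lies behind an unmarked edge of $P$, then a precritical polygon of smaller depth separates them.*

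*Proof.* We first show that a polygon whose outer edge is unmarked lies in the span of a polygon of smaller depth. Its depth is at least $2$. Outside the root face, a critical polygon will do. Inside the root face, pullback preserves outer edges and inclusion of spans by (P3), so induction applies.

Now take a counterexample to the lemma with $n$ least. Then $n\ge2$, and $P,P'$ lie in one face. Identify that face with $\mathbb R/\delta\mathbb Z$, where $\delta$ is its degree, so that $\sigma$ becomes the projection to $\mathbb T$. The precritical polygons of depth $l+1$ in the face become the translates of those of depth $l$. In particular $P,P'$ become translates $P_1,P_1'$ of their images, and $P_1'$ lies behind an unmarked edge of $P_1$.

If this edge is inner, let $I$ be the closed span of $P_1$. If it is outer, let $I$ be the closed span of a polygon of depth less than $n-1$ whose span contains $P_1$. In both cases $I$ contains $P_1'$; in the second, this holds because that polygon does not separate $P_1$ from $P_1'$.

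The projection is injective on $I$. So the images in $\mathbb T$ are distinct, and one lies behind an unmarked edge of the other. By minimality, a polygon of depth less than $n-1$ separates them. It meets $I$, so it lies in $I$ by Lemma 2. Its lift separates $P$ from $P'$, a contradiction. ∎

Now suppose that $\pi$ is $k$-regular. The root face has degree $1$, and every other face has degree $k$. For $j<j^+$, the difference $j^+-j$ equals $k$ plus the widths of the outermost blocks in between. By induction, $k$ divides all differences within blocks, including $d-1$.

Hence multiplication by $d$ on $\mathbb R/k\mathbb Z$ maps each translate of a pullback onto a translate of its image. In particular,
$$d^{\,n-1}P_M(u)\equiv u+B/d+N\pmod k,\tag{3}$$
with $N\bmod k$ independent of $u\in\overline M$. Taking $u=u_i$ shows that the arithmetic label is constant on $\Pi_M$.

**Lemma 11.** *Let $\pi$ be $k$-regular. Let $P\ne P'$ be translates of precritical polygons of depth $n$ in $\mathbb R/k\mathbb Z$, with $d^{n-1}P=d^{n-1}P'$. Then a translate of a precritical polygon of smaller depth separates them.*

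*Proof.* We use induction on $n$; the case $n=1$ cannot occur. The translates of the critical polygons cut $\mathbb R/k\mathbb Z$ into faces, each of total length $k/d$. Multiplication by $d$ maps each face homeomorphically onto $\mathbb R/k\mathbb Z$.

If $P,P'$ lie in different faces, a critical polygon separates them. Otherwise their images are distinct, and are separated by induction. Pull the separating polygon back to their face. ∎

**Proof of Theorem B.** (1) Let $n$ be the common period and $M'=(s',t')$. Choose $u\in M'$ with $v$ not periodic, so that $[s',u]$ contains no parameter of period less than $n$. Put $P=P_M(u)$ and $P'=P_{M'}(u)\subset m'$. By Lemma 8(2), $P'$ lies in an inner edge $E$ of $P$, and $P$ lies behind the outer edge of $P'$.

If the labels agree, one of these two edges is unmarked, and Lemma 10 applies. If the arithmetic labels agree, Lemma 11 applies by (3). In either case a polygon $Q$ of depth less than $n$ separates $P$ from $P'$. It meets $E$, so it lies in $E$ by Lemma 2, and its span contains $P'$. Thus
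$$v\in\operatorname{span}Q\subset\operatorname{span}P\subset m .$$

By (T) and Lemma 6, there is a minor $M''\ni u$ of period less than $n$ with $P_{M''}(u)\subset m$. The choice of $u$ gives $s'\in M''$, so $M''\supsetneq M'$. Lemma 8(2) excludes $M''\supsetneq M$. Hence $M''\subsetneq M$.

(2) We first check that no minor contains $0$. Suppose one does, and take $u=0$.

* If $|m|<1$, let $(p,q)$ be the edge of $Z$ containing $0$. The point $p/d$ lies in the root face, so it belongs to $Z$ by Lemma 4. But $p<p/d<0$.
* If $|m|=1$, then $m$ is its own outer pullback, so $a/d\equiv a\pmod 1$. This is impossible for $-1<a<0$.

Also, if $0$ has a critical block, it is the first point of $\Pi(0)$. So every $\Pi_M$ has a translate in $[0,1)$.

By Lemma 8(1), each $\Pi_M$ of period $n$ lies in one complementary region of the minors of smaller period. By part (1), two such minors with the same region and label are not nested, so they are disjoint. Their sets $\Pi_M$ therefore appear as consecutive groups of $|B|$ points. ∎

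## 8. Special cases

**The unicritical lamination.** Let $\pi$ have one block. Then $W=(0,1/d)$ is a minor of period $1$. We claim that $M\mapsto\overline{ab}$ is a bijection from the minors $M\subsetneq W$ onto the nondegenerate leaves of $\mathrm{UML}_d$. Consider the following condition on $m=(a,b)$.

$(*)$ The chords $\ell_n=\sigma^n(\overline{ab})$ do not cross, and each has both endpoints in one component of $\sigma^{-1}(\mathbb T\setminus m)$.

These components have length $(1-|m|)/d$, so under $(*)$ no $\ell_n$ degenerates.

Our minors satisfy $(*)$ by the pullback formulas. Some $\ell_n$ has length at least $1/(d+1)$ by [BBS, Lemma 2.2], so $|m|\le1/(d+1)$. Also $|\ell_{n+1}|\ge\min(d|\ell_n|,|m|)$, so no image is shorter than $\ell_0$. The images cross neither each other nor the majors. These are the conditions of [BBS, Lemma 3.1] for a unicritical minor.

Conversely, a leaf of $\mathrm{UML}_d$ satisfies $(*)$, because its images avoid the central strip [BBS, Corollary 2.7]. Its closed short arc contains no fixed point [BBS, Lemma 3.5], so it lies in $(0,1)$. No $\ell_n$ ends at $0$, since its other endpoint would eventually leave the component containing $0$. The subintervals of $(0,1)$ spanned by the $\ell_n$ then form an orbit in our sense. This proves the claim.

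Here $k=1$, so there is only one arithmetic label. Inside $W$, Theorems A and B are therefore the q-lamination theorem, the density theorem and the Lavaurs algorithm of [BBS].

**Symmetric families.** For $k$-regular $\pi$, lifting to $\mathbb R/k\mathbb Z$ gives configurations with $k$-fold rotational symmetry. The partition $\{0,2\},\{1\}$ is the setting of [S1, S2]. The comajor there is the singleton-block pullback of $m$, rescaled to $(M+\frac13)/2$.

For a new case, take $\{0,3\},\{1\},\{2\}$, which corresponds to $z^4+\lambda z$ and has $k=3$. The parameters of period $2$ with critical block in the minor $(0,1/4)$ are
$$\tfrac3{60},\ \tfrac4{60},\ \tfrac7{60},\ \tfrac8{60},\ \tfrac{11}{60},\ \tfrac{12}{60},\qquad\text{with } N\bmod3=0,1,1,2,2,0 .$$
The algorithm gives $(\frac3{60},\frac{12}{60})$, $(\frac4{60},\frac7{60})$ and $(\frac8{60},\frac{11}{60})$. The first contains the other two, with no minor of period $1$ in between. So Theorem B(1) is false without labels.

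**A family without symmetry.** For $\{0,1\},\{2\}$, which corresponds to $\lambda z^2(1+z)$, formula (1) gives the nested minors $(\frac4{78},\frac9{78})\supset(\frac6{78},\frac7{78})$ of period $3$. Parameters of smaller period lie in $\frac1{24}\mathbb Z$, so no minor of smaller period lies between them. Their labels differ, as Theorem B requires.
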